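\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Floorfrac}[2]{\left\lfloor\frac{#1}{#2}\right\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimum Distance on Weighted Projective Planes]
{Minimum Distance of Codes on Weighted Projective Planes by Counting Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of \c{C}ak{\i}ro\u{g}lu, Nardi and \c{S}ahin
on the minimum distance of weighted projective Reed--Muller codes on
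$\Pp(1,a,b)$, for all weights and all degrees. Our only tool is the bound on the
number of roots of a polynomial in one variable. We also correct the stated
formula in one range of degrees when $a=1$.
\end{abstract}
\maketitle

\section{Introduction}

Fix a finite field $\F_q$ and coprime positive integers $a\le b$. The points of
the \emph{weighted projective plane} $\Pp(1,a,b)$ are the nonzero triples over
$\overline{\F}_q$, taken up to the scalings
\[
(y_0,y_1,y_2)\mapsto(\lambda y_0,\lambda^ay_1,\lambda^by_2),
\qquad \lambda\in\overline{\F}_q^{\,*}.
\]
We call $Y$ the set of its $\F_q$-rational points, that is, of the points with a
representative in $\F_q^3$ (see \cite{Per03}), and we fix one such representative
for each. Give the variables $x_0,x_1,x_2$ the degrees $1,a,b$, and for $d\ge1$
let $S_d$ be the space of homogeneous polynomials of degree $d$ over $\F_q$. The
\emph{weighted projective Reed--Muller code} of degree $d$ is
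\[
C_d=\set{(f(P))_{P\in Y} : f\in S_d}.
\]
The \emph{weight} $\omega(f)$ counts the points of $Y$ at which $f$ is nonzero,
and the \emph{minimum distance} $d_{min}(C_d)$ is the least positive weight.

The value to be expected for $d_{min}(C_d)$ is
\[
\delta=\begin{cases}
q\left(q-\Floorfrac{d-1}{a}\right) & \text{if } d\le a(q-1),\\
q-\ell & \text{if } a(q-1)<d\le(a+b)(q-1),\\
1 & \text{if } d>(a+b)(q-1),
\end{cases}
\]
where
\begin{equation}\label{eq:ell}
\ell=\Floorfrac{d-1-a(q-1)}{b}=\max\set{k\in\Z : a(q-1)+bk<d}.
\end{equation}
Indeed, $\delta$ is the minimum distance of the affine weighted Reed--Muller code
of degree $d-1$, found by S{\o}rensen \cite{S92}; see also
\cite[Theorems 3.3 and 3.6]{SSY}.

The classical plane $a=b=1$ was treated in \cite{S91}, small degrees divisible by
$ab$ by Aubry et al.\ \cite{ACGLOR}, and the planes with $a=1$ by
\c{C}ak{\i}ro\u{g}lu and \c{S}ahin \cite{CS}. The general result is the main
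theorem of \c{C}ak{\i}ro\u{g}lu, Nardi and \c{S}ahin \cite[Theorem 6.1]{CNS}. It
gives $d_{min}(C_d)$ outside a short range of degrees with $b=a+1$, and inside
that range it gives a lower bound which is attained when $a\mid q-1$. Its proof
uses a Gr\"obner basis of the vanishing ideal of $Y$, the projective reduction of
a polygon and the regularity set of $Y$ to obtain a footprint bound, which is then
minimized case by case. We know of no other proof. Nardi and San-Jos\'e
\cite{NS25} extended the range $d\le aq$ to higher dimension, again by footprint
techniques.

Here we prove the whole theorem without any of this machinery. For $a=1$, one line
of the original statement needs a correction (Remark~\ref{rem:a=1}), and we prove
the corrected formula. We split a codeword into its affine part and its part at
infinity. This splitting is well known: San-Jos\'e \cite{SJ} for projective
spaces, and Nardi and San-Jos\'e \cite[Section 3]{NS26} for weighted ones, derive
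from it the dimension and recursive bounds on generalized Hamming weights. Our
point is that on a plane it leads directly to the closed formulas. For
$d>a(q-1)$, passing from degree $d-1$ to degree $d$ lowers the affine distance by
at most one, and a single nonzero value at infinity makes up for this loss. What
remains are the codewords supported at infinity, which are a problem in one
variable. In \cite[Corollary 6.6]{CNS}, the reduction to these codewords comes
after the theorem and relies on its proof and on $S$-polynomials. We obtain it
first, by a direct count.

Section~\ref{sec:count} counts zeros on the affine chart and on the line at
infinity. Section~\ref{sec:lower} deduces the lower bounds, and
Section~\ref{sec:upper} exhibits polynomials attaining them. The theorem is
assembled in Section~\ref{sec:conclusion} and compared there with
\cite[Theorem 6.1]{CNS}. All proofs are self-contained; the citations that
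accompany them only give credit.

\section{Counting zeros}\label{sec:count}

In this section we treat separately the two pieces of $Y=A\sqcup Z$, where $A$
consists of the $q^2$ points $[1:y_1:y_2]$ and $Z$ of the points with $x_0=0$.
Accordingly, we write $\omega(f)=\omega_A(f)+\omega_Z(f)$.

We attach two polynomials in $x_1,x_2$ to each $f\in S_d$. The first is
$F=f(0,x_1,x_2)$. The second, $g$, is obtained from $f(1,x_1,x_2)$ by replacing
$x_1^q$ with $x_1$ and $x_2^q$ with $x_2$ until all exponents are less than $q$.
Thus $F$ gives the values of $f$ on $Z$, and $g$ gives its values on $A$. Since
every replacement lowers the weighted degree, $g$ has weighted degree at most $d$,
and
\begin{equation}\label{eq:top}
\text{the terms of degree $d$ of $g$ are the terms of $F$ with both exponents $<q$.}
\end{equation}

\subsection{The affine chart}

If $g\ne0$, write $g=c(x_1)x_2^j+(\text{lower powers of }x_2)$ with $c\neq0$, and
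put $i=\deg c$. We call $(i,j)$ the \emph{leading exponent} of $g$. Part (i) below
is the usual Schwartz--Zippel count, as in \cite[Theorem 3]{GT}.

\begin{lemma}\label{lem:affine}
Let $f\in S_d$.
\begin{enumerate}
\item[(i)] If $g\ne0$ has leading exponent $(i,j)$, then
$\omega_A(f)\ge(q-i)(q-j)$.
\item[(ii)] If $\omega_A(f)=0$, then each monomial of $F$ is divisible by $x_1^q$
or by $x_2^q$.
\item[(iii)] If $\omega_Z(f)=0$, then $f$ and $f-F$ give the same codeword.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are at least $q-i$ elements $y_1\in\F_q$ with $c(y_1)\ne0$, and for each
of them $g(y_1,x_2)$ has at most $j$ roots.

(ii) By (i) we have $g=0$, so the claim follows from \eqref{eq:top}.

(iii) Being homogeneous of positive degree and zero on $Z$, the polynomial $F$
vanishes on $\F_q^2$. As an element of $S_d$, it therefore vanishes on $Y$.
\end{proof}

\subsection{The line at infinity}

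The function $t=x_2^a/x_1^b$ is a bijection from $Z$ to $\F_q\cup\set{\infty}$.
Indeed, the values $0$ and $\infty$ are taken only at $[0:1:0]$ and $[0:0:1]$. For
the other points, choose integers with $a\beta-b\alpha=1$. Then
$(x_1,x_2)=(\lambda^at^\alpha,\lambda^bt^\beta)$ with
$\lambda=x_1^\beta/x_2^\alpha$, so $t\mapsto[0:t^\alpha:t^\beta]$ is the inverse
map. In particular $|Z|=q+1$.

Set
\[
\nu=\left|\set{(i,j)\in\Z^2 : i\ge1,\ j\ge1,\ ai+bj=d}\right|.
\]
The second bound of the next lemma appears, in other notation, in
\cite[Remark 6.2]{CNS} and \cite[Proposition 4.1]{NS25}.

\begin{lemma}\label{lem:line}
If $F\ne0$, then $\omega_Z(f)\ge q-\deg_{x_2}F$ and $\omega_Z(f)\ge q-\nu$.
\end{lemma}

\begin{proof}
Divide $F$ by its largest monomial factor $x_1^ux_2^v$. The quotient has a term
free of $x_1$ and a term free of $x_2$, so its degree is a multiple $abr$ of $ab$.
Hence $F=x_1^ux_2^v\,G(x_1^b,x_2^a)$, where $G$ is an ordinary binary form of
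degree $r$ divisible by neither variable. Using the coordinate $t$, we see that
$F$ has at most $z=r+\one_{u>0}+\one_{v>0}$ zeros on $Z$. So
$\omega_Z(f)\ge q-(z-1)$.

Now $\deg_{x_2}F=v+ar\ge z-1$. Moreover, the $r+1$ pairs $(u+b(r-k),v+ak)$ with
$0\le k\le r$ solve $ai+bj=d$, and at most $\one_{u=0}+\one_{v=0}$ of them have a
zero entry. Thus $\nu\ge z-1$ as well.
\end{proof}

\section{Lower bounds for the weights}\label{sec:lower}

In this section we show that a weight below $\delta$ can only come from a codeword
supported on $Z$, and only in a few degrees.

\subsection{Codewords that are nonzero on the affine chart}

\begin{proposition}\label{prop:affine}
Let $f\in S_d$ satisfy $\omega_A(f)>0$. If $a=b=1$, assume also that $f(0,0,1)=0$.
Then $\omega(f)\ge\delta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:affine}(iii), we may assume that $F=0$ or $\omega_Z(f)\ge1$. Let
$(i,j)$ be the leading exponent of $g$. Then $0\le i,j\le q-1$ and $ai+bj\le d$,
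and the last inequality is strict if $F=0$. There is nothing to prove when
$d>(a+b)(q-1)$.

\smallskip
\emph{The case $a(q-1)<d\le(a+b)(q-1)$.} Put $k=i+j-(q-1)$. We have
\begin{align*}
\omega_A(f)\ge(q-i)(q-j)&=q-k+(q-1-i)(q-1-j)\ge q-k,\\
a(q-1)+bk&=ai+bj-(b-a)(q-1-i)\le ai+bj.
\end{align*}
If $F=0$, the second line and \eqref{eq:ell} give $k\le\ell$. Otherwise they give
$k\le\ell+1$, and $\omega_Z(f)\ge1$. Either way, $\omega(f)\ge q-\ell$.

\smallskip
\emph{The case $d\le a(q-1)$.} If $a(i+j)<d$, then
\[
\omega_A(f)\ge(q-i)(q-j)\ge q(q-i-j)\ge\delta.
\]
Otherwise $a(i+j)=ai+bj=d$. No exponent in $F$ reaches $q$, so by \eqref{eq:top}
$F$ is the part of degree $d$ of $g$. It thus contains $x_1^ix_2^j$, and
$\deg_{x_2}F=j$. We have $i\ge1$, since $i=0$ would force $a=b=1$ and
$f(0,0,1)\ne0$. Lemmas~\ref{lem:affine}(i) and~\ref{lem:line} now give
\[
\omega(f)\ge(q-i)(q-j)+(q-j)=q(q-i-j+1)+(i-1)j\ge q\left(q-\frac da+1\right)=\delta.
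\qedhere
\]
\end{proof}

\subsection{Codewords supported at infinity}

Let $\langle a,b\rangle$ be the set of linear combinations of $a$ and $b$ with
nonnegative integer coefficients.

\begin{definition}\label{def:exc}
A degree $d\le(a+b)(q-1)$ is \emph{exceptional} if $d-bq\in\langle a,b\rangle$ and
one of the following holds:
\[
\text{(E1)}\quad a=1<b \text{ and } b\mid d,
\qquad\qquad
\text{(E2)}\quad a\ge2 \text{ and } \nu>\ell.
\]
\end{definition}

\begin{proposition}\label{prop:infinity}
Assume that $a<b$ and that $d$ is not exceptional. If $f\in S_d$ satisfies
$\omega_A(f)=0$ and $\omega_Z(f)>0$, then $\omega(f)\ge\delta$.
\end{proposition}

\begin{proof}
We may assume that $d\le(a+b)(q-1)$. By Lemma~\ref{lem:affine}(ii), each monomial
of $F\neq0$ is divisible by $x_1^q$ or $x_2^q$. In particular $d\ge aq$, so
$\delta=q-\ell$. Note that if $x_1^q$ divides $F$, then
$\deg_{x_2}F\le\Floorfrac{d-aq}{b}\le\ell$, and Lemma~\ref{lem:line} finishes the
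proof. As $d$ is not exceptional, one of three cases occurs.
\begin{itemize}
\item If $d-bq\notin\langle a,b\rangle$, no monomial of $F$ is divisible by
$x_2^q$. Hence $x_1^q$ divides $F$.
\item If $a=1$ and $b\nmid d$, then $x_1$ divides $F$. The monomials $x_1x_2^q$
and $x_1^{1+b(q-1)}x_2$ have the same degree and the same values on $\F_q^2$.
Replacing the former with the latter makes $F$ divisible by $x_1^q$ without
changing its values.
\item If $\nu\le\ell$, then $\omega(f)\ge q-\nu\ge q-\ell$ by
Lemma~\ref{lem:line}.\qedhere
\end{itemize}
\end{proof}

One inequality locates the degrees of type (E2).

\begin{lemma}\label{lem:window}
If $d$ is exceptional of type \textup{(E2)}, then
\[
\nu\le q-1,\qquad b=a+1\qquad\text{and}\qquad bq\le d\le bq+\frac{q-1-a}{a-1}.
\]
\end{lemma}

\begin{proof}
We have $d\ge bq$, so $\nu>\ell\ge0$. The values of $j$ in the $\nu$ positive
solutions of $ai+bj=d$ are congruent modulo $a$, so the largest is at least
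$1+a(\nu-1)$. Therefore
\begin{equation}\label{eq:nu}
d\ge a+b+ab(\nu-1).
\end{equation}
Since $d\le(a+b)(q-1)\le ab(q-1)$, this gives $\nu\le q-1$. Next, by
\eqref{eq:ell}, the condition $\nu>\ell$ means that $b\nu\ge d-a(q-1)$. Inserting
this in \eqref{eq:nu} yields $(a-1)d\le a^2(q-1)+(a-1)b-a$, that is,
\[
(a-1)(d-bq)\le\bigl(1-(a-1)(b-a-1)\bigr)(q-1)-a.
\]
The left side is nonnegative. This forces $b=a+1$, and the bound on $d$ follows.
\end{proof}

\section{Polynomials attaining the bounds}\label{sec:upper}

The polynomials of this section are, up to notation, those of
\cite[Section 5]{CNS}.

\begin{proposition}\label{prop:delta}
For every $d\ge1$, some $f\in S_d$ has weight $\delta$.
\end{proposition}

\begin{proof}
In the three ranges defining $\delta$, let $(i,j)$ be
$\left(\Floorfrac{d-1}{a},0\right)$, $(q-1,\ell)$ and $(q-1,q-1)$ respectively, so
that $ai+bj<d$. For subsets $I,J\subset\F_q$ of sizes $i,j$, the polynomial
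\[
x_0^{d-ai-bj}\prod_{c\in I}(x_1-cx_0^a)\prod_{c\in J}(x_2-cx_0^b)
\]
vanishes on $Z$ and has weight $(q-i)(q-j)=\delta$.
\end{proof}

\begin{proposition}\label{prop:exc}
Let $d$ be exceptional. In type \textup{(E1)}, some $f\in S_d$ has weight $1$. In
type \textup{(E2)} with $a\mid q-1$, some $f\in S_d$ has weight $q-\nu\ge1$.
\end{proposition}

\begin{proof}
In both cases $a<b$ and $m=(q-1)/a$ is an integer. The polynomial
\[
h=\bigl(x_2^q-x_0^{b(q-1)}x_2\bigr)
-x_1^{(b-a)m-1}x_2\bigl(x_1^q-x_0^{a(q-1)}x_1\bigr)\in S_{bq}
\]
vanishes on $A$. As $h(0,x_1,x_2)=x_2(x_2^{am}-x_1^{bm})$, its zeros on $Z$ are
the $m+1$ points with $t=0$ or $t^m=1$. In type (E1) we have $m=q-1$, and
$x_2^{d/b-q}h$ has weight $1$.

In type (E2), write $d-bq=au+bv+abr$ with $0\le u<b$, $0\le v<a$ and $r\ge0$. The
integer solutions of $ai+bj=d$ are the pairs $(u+b(r+m-k),\,v+1+ak)$ with
$k\in\Z$, so $\nu=r+m+\one_{u>0}$. Since $\nu\le q-1$ by Lemma~\ref{lem:window},
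there is a set $J\subset\F_q^*$ of size $r$ containing no $m$-th root of unity.
Then
\[
x_1^ux_2^v\,h\prod_{c\in J}(x_2^a-cx_1^b)\in S_d
\]
vanishes on $A$ and at exactly $(m+1)+r+\one_{u>0}=\nu+1$ points of $Z$.
\end{proof}

\section{Conclusion and an open question}\label{sec:conclusion}

\begin{theorem}\label{thm:main}
Let $a\le b$ be coprime and let $d\ge1$. If $d$ is not exceptional in the sense of
Definition~\ref{def:exc}, then
\[
d_{min}(C_d)=\begin{cases}
q\left(q-\Floorfrac{d-1}{a}\right) & \text{if } d\le a(q-1),\\
q-\ell & \text{if } a(q-1)<d\le(a+b)(q-1),\\
1 & \text{if } d>(a+b)(q-1).
\end{cases}
\]
If $d$ is exceptional of type \textup{(E1)}, then $d_{min}(C_d)=1$.

If $d$ is exceptional of type \textup{(E2)}, then $b=a+1$,
$bq\le d\le bq+\frac{q-1-a}{a-1}$ and
\[
q-\nu\le d_{min}(C_d)\le q-\ell,
\]
with $d_{min}(C_d)=q-\nu$ whenever $a\mid q-1$.
\end{theorem}

\begin{proof}
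The upper bounds come from Propositions~\ref{prop:delta} and~\ref{prop:exc}, and
the restrictions on $b$ and $d$ from Lemma~\ref{lem:window}. For the lower bounds,
take $f\in S_d$ with $0<\omega(f)<\delta$.

Suppose first that $a=b=1$. Since $\delta<|Y|$, the polynomial $f$ vanishes at
some point of $Y$ and not at another. As in \cite[Proposition 4.2]{BDG}, we make a
linear change of coordinates, here so that $f(0,0,1)=0$ and $f(1,0,0)\ne0$. This
contradicts Proposition~\ref{prop:affine}.

Hence $a<b$. Then $\omega_A(f)=0$ by Proposition~\ref{prop:affine}, the degree $d$
is exceptional by Proposition~\ref{prop:infinity}, and $\omega(f)\ge q-\nu$ by
Lemma~\ref{lem:line}.
\end{proof}

\subsection{Comparison with the original statement}

\begin{remark}\label{rem:a>1}
For $a\ge2$, Theorem~\ref{thm:main} contains \cite[Theorem 6.1]{CNS}. Both give
the value $1$ for $d>(a+b)(q-1)$, so let $d\le(a+b)(q-1)$. The original statement
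asserts that $d_{min}(C_d)=\delta$ unless
\[
b=a+1,\qquad bq\le d<bq+\frac{q}{a-1}+1\qquad\text{and}\qquad
d-bq\in\langle a,b\rangle,
\]
and every degree of type (E2) meets these three conditions. Under these conditions
Theorem~\ref{thm:main} gives $d_{min}(C_d)\ge q-\max\set{\ell,\nu}$, with equality
if $\nu\le\ell$ or $a\mid q-1$. This is the three-case bound of \cite{CNS}, with
its cases of equality, because for $d=d_0ab+s$ with $0\le s<ab$ we have
\[
\nu=\begin{cases}
d_0-1 & \text{if } s=0,\\
d_0+1 & \text{if } s\in\langle a,b\rangle,\ a\nmid s \text{ and } b\nmid s,\\
d_0 & \text{otherwise.}
\end{cases}
\]
To see this, take $j_0\in\set{1,\dots,a}$ with $bj_0\equiv s \pmod a$. Then $\nu$
counts the integers $k\ge0$ with $bj_0+kab<s+d_0ab$. There are $d_0-1$ of them if
$s=0$, there are $d_0$ if $0<s\le bj_0$, and there are $d_0+1$ if $s>bj_0$. The
last condition says that $s=ai+bj$ for some $i,j\ge1$. As $s<ab$, this holds
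exactly when $s\in\langle a,b\rangle$, $a\nmid s$ and $b\nmid s$.
\end{remark}

\begin{remark}\label{rem:a=1}
For $a=1$ we have $\ell=\Floorfrac{d-q}{b}$, and the two statements agree for
$d<bq$. For every $d\ge bq$, the value printed in \cite[Theorem 6.1]{CNS} is $1$.
By Theorem~\ref{thm:main}, this is correct exactly when $d>(b+1)(q-1)$, or when
$b>1$ and $b\mid d$. In the other degrees the distance is $q-\ell\ge2$. For
instance, if $a=b=1$ and $q=d=2$, each monomial has weight $2$ or $4$, so all
words of this binary code have even weight. For $b\nmid d$, the correct lower
bound $q-\ell$ is already in \cite[Proposition 4.18]{CNS}.
\end{remark}

\begin{remark}
We did not need the dimension of $C_d$ or the regularity set of $Y$, which are
computed in \cite[Sections 2 and 3]{CNS}. Both can be read off from the
restriction of $C_d$ to $Z$, as in \cite[Section 3]{NS26}. By
Lemma~\ref{lem:affine}, its kernel has a basis indexed by the pairs $(i,j)$ with
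$0\le i,j<q$ and $ai+bj<d$. Its image is spanned by the monomials of degree $d$ in
$x_1,x_2$. Those divisible by $x_1x_2$ vanish at $t=0,\infty$ and have the form
$M,Mt,\dots,Mt^{\nu-1}$, while a pure power is the only one that is nonzero at
$t=0$, or at $t=\infty$. Hence
\[
\dim C_d=\left|\set{(i,j): 0\le i,j<q,\ ai+bj<d}\right|
+\min\set{\nu,q-1}+\one_{a\mid d}+\one_{b\mid d}.
\]
This equals $|Y|=q^2+q+1$ if and only if $d>(a+b)(q-1)$ and $d=d_0ab$ with
$d_0\ge q$.
\end{remark}

\subsection{The remaining degrees}

Like \cite{CNS}, we do not determine the exact distance in type (E2) when
$a\nmid q-1$. The lower bound need not be attained there: for
$(q,a,b,d)=(8,2,3,29)$ one has $q-\nu=3$, whereas the computation reported in
\cite[Example 5.3]{CNS} gives $d_{min}(C_d)=4=q-\ell$. By
Proposition~\ref{prop:affine} and Lemma~\ref{lem:affine}(ii), the question is how
many zeros on $Z$ a nonzero form of degree $d$ in the ideal $(x_1^q,x_2^q)$ of
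$\F_q[x_1,x_2]$ can have.

\begin{thebibliography}{99}

\bibitem{ACGLOR}
Y.~Aubry, W.~Castryck, S.~R.~Ghorpade, G.~Lachaud, M.~E.~O'Sullivan and S.~Ram.
Hypersurfaces in weighted projective spaces over finite fields with applications
to coding theory. In \emph{Algebraic Geometry for Coding Theory and Cryptography},
Springer, 2017. arXiv:1706.03050.

\bibitem{BDG}
P.~Beelen, M.~Datta and S.~R.~Ghorpade. Vanishing ideals of projective spaces over
finite fields and a projective footprint bound. \emph{Acta Math. Sin. (Engl.
Ser.)}, 35:47--63, 2019.

\bibitem{CNS}
Y.~\c{C}ak{\i}ro\u{g}lu, J.~Nardi and M.~\c{S}ahin. Codes on weighted projective
planes. arXiv:2410.11968, 2024.

\bibitem{CS}
Y.~\c{C}ak{\i}ro\u{g}lu and M.~\c{S}ahin. Algebraic invariants of codes on
weighted projective planes. arXiv:2301.05313, 2023.

\bibitem{GT}
O.~Geil and C.~Thomsen. Weighted Reed--Muller codes revisited. arXiv:1108.6185,
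2011.

\bibitem{NS25}
J.~Nardi and R.~San-Jos\'e. Maximum number of zeroes of polynomials on weighted
projective spaces over a finite field. arXiv:2507.22597, 2025.

\bibitem{NS26}
J.~Nardi and R.~San-Jos\'e. Structure of weighted projective Reed--Muller codes.
arXiv:2603.24397, 2026.

\bibitem{Per03}
M.~Perret. On the number of points of some varieties over finite fields.
\emph{Bull. London Math. Soc.}, 35:309--320, 2003.

\bibitem{SJ}
R.~San-Jos\'e. A recursive construction for projective Reed--Muller codes.
arXiv:2312.05072, 2023.

\bibitem{SSY}
N.~Sar{\i}g\"oll\"u, M.~\c{S}ahin and O.~Yayla. Minimum distance of weighted
Reed--Muller codes on grids and codes on degenerate tori. arXiv:2612.15792, 2026.

\bibitem{S91}
A.~B.~S{\o}rensen. Projective Reed--Muller codes. \emph{IEEE Trans. Inform.
Theory}, 37:1567--1576, 1991.

\bibitem{S92}
A.~B.~S{\o}rensen. Weighted Reed--Muller codes and algebraic-geometric codes.
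\emph{IEEE Trans. Inform. Theory}, 38:1821--1826, 1992.

\end{thebibliography}
\end{document}
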